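\documentclass[reqno]{amsart}
\usepackage{amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\kappa}{\varkappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

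\begin{document}

\title[Complete spectral asymptotics for a heavy inclusion]{Complete asymptotics of the spectrum of a membrane with a thin heavy inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a membrane whose density is of the critical order $\eps^{-2}$ in the $\eps$-neighbourhood of a closed curve. A bounded interval contains up to $O(\eps^{-1})$ of its eigenvalues. We find all of them, with multiplicities and with a uniform error $O(\eps^N)$ for every $N$. No simplicity or non-resonance assumption is made. The eigenvalues form series that start at the spectrum of the non-self-adjoint limit operator and then follow explicit dispersion curves. We also obtain an exact formula for the counting function and a Weyl law that is uniform in both $\eps$ and the spectral parameter.
\end{abstract}

\maketitle

\section{Introduction and Statement of Problem}

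A small part of an elastic body that carries most of its mass affects the whole spectrum of vibrations. The asymptotic theory of such concentrated masses goes back to S\'anchez-Palencia \cite{SP} and is surveyed in \cite{LP}. Membranes with density of order $\eps^{-m}$ near a closed curve were studied in \cite{GGLP}, and domains surrounded by thin stiff bands in \cite{GLNP}. The value $m=2$ is critical, because the membrane and the inclusion then have eigenfrequencies of the same order. This case was analysed by Golovaty \cite{G}, and it is the subject of the present paper.

Let $\Omega\subset\Real^2$ be a smooth bounded domain and $\gamma\subset\Omega$ a smooth simple closed curve. Denote by $\Omega_+$ and $\Omega_-$ the parts of $\Omega$ inside and outside $\gamma$. Near $\gamma$ we use the arc length $s$ and the signed distance $r$, positive in $\Omega_+$. Put $\omega_\eps=\{|r|<\eps\}$ and consider the problem
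\begin{equation}\label{Problem}
 -\Delta u+au=\lambda\rho_\eps u\ \text{ in }\Omega,\quad \ell u=0\ \text{ on }\partial\Omega,\qquad
 \rho_\eps=\begin{cases}\rho&\text{in }\Omega\setminus\omega_\eps,\\ \eps^{-2}q(r/\eps)&\text{in }\omega_\eps.\end{cases}
\end{equation}
Here $a\in C^\infty(\overline\Omega)$ is real, $\rho\in C^\infty(\overline\Omega)$ and $q\in C^\infty[-1,1]$ are positive, and $\ell u=0$ is the Dirichlet, Neumann or a smooth real Robin condition. Let $T_\eps$ be the corresponding self-adjoint operator in $L_2(\rho_\eps,\Omega)$. Dilations preserve the form of \eqref{Problem}, so we assume that $\gamma$ has length $2\pi$. We write $S=\Real/2\pi\mathbb Z$ and $\omega=S\times(-1,1)$.

Let $A$ be the operator $\rho^{-1}(-\Delta+a)$ in $L_2(\rho,\Omega)$ with the conditions $\ell v=0$ on $\partial\Omega$ and $v=0$ on $\gamma$. Let $B$ be $-q^{-1}\partial_n^2$ in $L_2(q,\omega)$ with the Neumann conditions at $n=\pm1$. The limit operator $\cP$ found in \cite{G} is non-self-adjoint, and $\sigma(\cP)=\sigma(A)\cup\sigma(B)$. Theorems 4.4, 5.4 and 6.1 of \cite{G} assert that near each $\lambda_0\in\sigma(\cP)$ there exist eigenvalues $\lambda_0+\eps\lambda_1^{(k)}+O(\eps^2)$ of $T_\eps$. If $\lambda_0\in\sigma(A)\cap\sigma(B)$, there are also eigenvalues $\lambda_0\pm\omega_i\eps^{1/2}+\eps\lambda_{1,i}^\pm+O(\eps^{3/2})$. These theorems require the correctors to be simple eigenvalues of certain auxiliary operators. They concern a fixed $k$ and do not say which other eigenvalues $T_\eps$ has. For open-book structures, the low frequencies and the high frequencies for $1<m<2$ were later treated in \cite{GGP1}. The limit operator for $m=2$ was studied in \cite{GGP2}, where the convergence of spectra is postponed to a subsequent paper.

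We remove the simplicity assumptions and describe all eigenvalues of $T_\eps$ in any bounded interval, to any order. The description involves the eigenvalues $\mu_0(\xi)<\mu_1(\xi)<\cdots$ of the problem
\begin{equation}\label{SL}
 -y''+\xi^2y=\mu qy\ \text{ in }(-1,1),\qquad y'(\pm1)\pm\xi y(\pm1)=0,\qquad \xi\ge0.
\end{equation}
They are analytic in $\xi$, as are the real eigenfunctions $y_j(n;\xi)$ normalized in $L_2(q,(-1,1))$. We have $\sigma(B)=\{\mu_j(0)\}$, $\mu_j(\xi)\ge\xi^2/\max q$, and
\begin{equation}\label{MuPrime}
 \mu_j'(\xi)=2\xi\int_{-1}^1y_j^2\,dn+y_j^2(1;\xi)+y_j^2(-1;\xi)>0 .
\end{equation}
We also set
\begin{equation}\label{Beta}
 c_{j,0}(\xi)=2\xi^2\int_{-1}^1ny_j^2\,dn+\big(\xi+\tfrac12\big)\big(y_j^2(1;\xi)-y_j^2(-1;\xi)\big),\qquad \beta_j=\frac{c_{j,0}}{\mu_j'}.
\end{equation}

Our main result, Theorem~\ref{Main}, divides the spectrum of $T_\eps$ into series attached to the points of $\sigma(\cP)$. Every member of a series has a complete expansion in powers of $\eps^{1/2}$. Apart from finitely many members, the series attached to $\mu_j(0)$ consists of pairs $\lambda_{j,k}^\pm$, and
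\begin{equation}\label{Uniform1}
 \lambda_{j,k}^\pm=\mu_j(\eps k)+\eps\sum_{p=0}^{N-1}c_{j,p}(\eps k)\,k^{-p}+O(\eps k^{-N})
\end{equation}
uniformly for $k\le R/\eps$, whatever $N$ and $R$ are. With a $2\times2$ matrix corrector the error becomes $O(\eps^{N+1})$ in the same range. There are no other eigenvalues in a bounded interval. In the degenerate case the remainder in $\lambda_0+\eps\lambda_1+O(\eps^2)$ has to be changed, since a term of order $\eps^{3/2}$ can occur (Proposition~\ref{Example}).

In Sec.~\ref{SecLimit} we rescale the problem so that it becomes a perturbation of the self-adjoint operator $A\oplus B$. In Sec.~\ref{SecSlow} and \ref{SecFast} we construct and match the quasimodes that oscillate slowly and rapidly along $\gamma$. In Sec.~\ref{SecMain} we prove that they exhaust the spectrum. Sec.~\ref{SecCount} deals with the counting function.

The leading terms for fixed $k$ are due to \cite{G}. We also use Bloch's form of degenerate perturbation theory \cite{Bl} and the idea of quadratically close bases \cite[Ch.~VI]{GK}. The pairing of eigenvalues of operators on a circle goes back to Rozenblum \cite{Ro}; see \cite{GPPS,LS} for Dirichlet-to-Neumann maps. Dispersion curves play a similar role for magnetic edge states \cite{FHKR}.

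\section{Rescaling and properties of the limit operators}\label{SecLimit}

Throughout, $\eps$ is small, $\tau=\eps^{1/2}$, $D=-i\partial_s$, and $\|\cdot\|_m$ is the norm of $W_2^m$. The constants $c,C>0$ do not depend on $\eps$ or on the mode number $k$.

\subsection{Rescaling}
The metric near $\gamma$ is $J^2ds^2+dr^2$, where $J=1-r\kappa(s)$. The curvature $\kappa$ has mean value $1$, so $\phi(s)=\int_0^s(1-\kappa)\,ds'$ is a function on $S$. Fix a smooth cut-off $\chi(r)$ with small support, equal to $1$ near $r=0$. The map $\Phi_\eps(s,r)=(s,r\pm\eps\chi(r))$, extended as the identity, takes $\Omega_\pm$ onto $\Omega_\pm\setminus\overline\omega_\eps$. We identify a function $u$ with the pair
\[
 U=(v,z),\qquad v=u\circ\Phi_\eps,\qquad z(s,n)=\tau^{-1}u(s,\eps n),
\]
in $\cH=L_2(\rho,\Omega)\oplus L_2(q,\omega)$. The scalar product $(\cdot,\cdot)_\eps$ of $L_2(\rho_\eps,\Omega)$ then differs from that of $\cH$ by a weight $1+O(\eps)$, smooth in $\eps$. The operator $T_\eps$ acts as $\cT(\eps)=\cA(\eps)\oplus\cB(\eps)$, where $\cA(\eps)$ is the pull-back of $\rho^{-1}(-\Delta+a)$ and
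\[
 \cB(\eps)=q^{-1}\big(-\partial_n^2+\eps\kappa J^{-1}\partial_n+(\eps J^{-1}D)^2+\eps^2a\big),\qquad J=1-\eps n\kappa .
\]
Let $\sum\eps^i\cT_i$, $\cT_i=\cA_i\oplus\cB_i$, be the Taylor series of $\cT(\eps)$. With $v^\pm$ the traces on $\gamma$ from $\Omega_\pm$, put
\begin{align*}
 \Gamma v&=(v^+,v^-),&\Gamma'v&=(\partial_rv^+,-\partial_rv^-),\\
 \Gamma z&=(z|_{n=1},z|_{n=-1}),&\Gamma'z&=(\partial_nz|_{n=1},-\partial_nz|_{n=-1}).
\end{align*}
Let $\cC$ consist of the pairs that are smooth on $\overline\Omega_\pm$ and $\overline\omega$ and satisfy $\ell v=0$. Such a pair belongs to $\dom T_\eps$ if and only if
\begin{equation}\label{Coupling}
 \Gamma v=\tau\Gamma z,\qquad \Gamma'z=\tau\Gamma'v .
\end{equation}
Suppose $U\in\cC$ satisfies \eqref{Coupling} with discrepancies $\psi$ and $\psi'$. Subtract $\chi(r)\psi_\pm(s)$ from $v$, and subtract from $z$ the cubic polynomial in $n$ with traces $\Gamma=0$, $\Gamma'=\psi'$. This gives
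\begin{equation}\label{Correct}
 \hat U\in\dom T_\eps,\qquad \|\hat U-U\|_2\le C(\|\psi\|_2+\|\psi'\|_2).
\end{equation}

\subsection{Operators of the first corrections}
Fix $\lambda_0\in\sigma(\cP)$, and let $\cV=\ker(A-\lambda_0)$, $K=\dim\cV\ge0$. If $\lambda_0=\mu_j(0)$, we put $y=y_j(\cdot\,;0)$ and
\[
 \cX=\cX(\lambda_0)=\cV\oplus L_2(S),\qquad \Psi\colon\cV\to L_2(S),\quad \Psi V=\Gamma y\cdot\Gamma'V .
\]
If $\lambda_0\notin\sigma(B)$, we put $y=0$ and replace $L_2(S)$ by $\{0\}$. The map $W_0(V,b)=(V,by)$ is an isometry of $\cX$ onto $\ker(A\oplus B-\lambda_0)$. For $U=(v,z)\in\cC$, Green's formula gives
\begin{equation}\label{Green}
 \big((\cT_0-\lambda_0)U,W_0(V,b)\big)=-(\Gamma v,\Gamma'V)-(\Gamma'z,b\,\Gamma y).
\end{equation}

\begin{prop}\label{Solv}
For any smooth data $F,\psi,\psi'$ there are unique $U=(v,z)\in\cC$ and $x\in\cX$ such that
\[
 (\cT_0-\lambda_0)U=W_0x+F,\qquad \Gamma v=\psi,\qquad \Gamma'z=\psi',\qquad W_0^*U=0 .
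\]
Moreover, $\|U\|_m+\|x\|_m\le C_m(\|F\|_m+\|\psi\|_{m+2}+\|\psi'\|_m)$ for $m=0,1,\dots$
\end{prop}
\begin{proof}
The problem for $v$ is elliptic. The problem for $z$ is an ordinary one in $n$, with coefficients independent of $s$. By the Fredholm alternative, they are solvable exactly when $x$ is determined from \eqref{Green}. The estimate is the usual regularity estimate for these two problems.
\end{proof}

For $F=0$, $\psi=b\,\Gamma y$, $\psi'=\Gamma'V$ we get $x=-(\Psi^*b,\Psi V)$ and $U=(v_b,z_V)$, where $v_b$ depends only on $b$ and $z_V$ only on $V$. Define $\sL$ in $\cV$ and $\sN$ in $L_2(S)$ by
\begin{equation}\label{LN}
 (\sL V,V')=(\Gamma'V-\Gamma z_V,\Gamma'V'),\qquad \sN b=-\Gamma y\cdot\Gamma'v_b+c_{j,0}(0)\kappa b .
\end{equation}
Both operators are symmetric, by Green's formula and the condition $W_0^*U=0$. Let $\sL_0$ and $\sM$ be their compressions to $\ker\Psi$ and $\ker\Psi^*$, and put $H_*=\sL_0\oplus\sM$. Let $\omega_1,\dots,\omega_d$ be the non-zero singular values of $\Psi$. The operator
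\[
 H_1(V,b)=-(\Psi^*b,\Psi V)
\]
has the non-zero eigenvalues $\pm\omega_i$, and $H_*$ acts in $\ker H_1$.

\begin{rem}
The operator $\Psi^*\Psi$ is the Gram matrix $G_{\lambda_0}$ of \cite{G}, and $d$ is the number of Jordan chains of length $2$ of $\cP$ at $\lambda_0$. If $K=0$, then $\sM=\sN$ is the operator $N_{\lambda_0}$ of \cite{G}. The operator $\sL_0$ replaces the matrices $L$ and $R$ of that paper. Formula \eqref{LN} differs from the ones printed there in the contribution of the inner side of $\gamma$.
\end{rem}

\subsection{Spectrum of the operator $\sM$}
Let $\cE\psi$ be the harmonic function in $\Omega_\pm$ with $\Gamma\cE\psi=\psi$ that vanishes on $\partial\Omega$. We use two known facts. First, $\cE\colon W_2^{m-1/2}\to W_2^m$ is bounded for all real $m\ge0$ and is smoothing away from $\gamma$ \cite[Ch.~2]{LM}. Second, the Dirichlet-to-Neumann map of a smooth planar domain equals $|D|$ on each boundary component up to a smoothing operator; see \cite{Ed} and \cite[Sec.~2.2]{GPPS}. Thus
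\begin{equation}\label{DtN}
 \Gamma'\cE+|D|\ \text{ is smoothing.}
\end{equation}
For $\lambda_0=\mu_j(0)$ and $k\ge1$ we write $\theta=\mu_j'(0)$, $\beta=\beta_j(0)$ and $e_{\pm k}=(2\pi)^{-1/2}e^{\pm i(ks+\beta\phi)}$.

\begin{lem}\label{LemM}
The extension of $\sM$ by zero to $L_2(S)$ equals $\theta\sF$, where $\sF=|D|+\beta\kappa+\sC$ and $\sC\colon W_2^m\to W_2^{m+1}$ is bounded for $m=0,1,\dots$ For all large $k$, the operator $\theta\sF$ has exactly $2k-1$ eigenvalues below $\theta(k+\beta-\frac12)$, and the next two are
\[
 \nu_{j,k}^\pm=\theta(k+\beta)+O(k^{-1}).
\]
On the corresponding two-dimensional spectral subspace $E_{j,k}$ we have
\begin{equation}\label{Ejk}
 \Big\|e-\sum_\pm(e,e_{\pm k})e_{\pm k}\Big\|\le Ck^{-1}\|e\|,\qquad \|e\|_m\le C_mk^m\|e\|.
\end{equation}
\end{lem}
\begin{proof}
The function $v_b-\chi\cE(b\,\Gamma y)$ lies in $\dom A$. Its projection onto $\cV$ and its image under $A-\lambda_0$ are bounded in $W_2^{m+1/2}$ by $C\|b\|_m$. Hence its normal derivatives on $\gamma$ are bounded in $W_2^{m+1}$ by $C\|b\|_m$. Together with \eqref{DtN}, this gives the stated form for $\sN$. Passing to $\sM$ adds a smoothing operator. In particular, $\sF$ is self-adjoint on $W_2^1(S)$ with compact resolvent, and $\|(\sF+c)^mb\|$ is equivalent to $\|b\|_m$ for a large $c$.

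Put $\sF_t=|D|+t(\beta\kappa+\sC)$, $0\le t\le1$. We claim that $\nu=k-\frac12+t\beta$ is not an eigenvalue of $\sF_t$ for any $t$ if $k$ is large. Otherwise there are normalized eigenfunctions $b$ with $k\to\infty$, and they tend weakly to zero. Let $\Pi_+$ and $\Pi_-$ project onto the non-negative and the negative Fourier modes. Since $\sC$ and $[\kappa,\Pi_\pm]$ are compact, $(\pm D+t\beta\kappa-\nu)\Pi_\pm b\to0$. But the spectrum of $\pm D+t\beta\kappa$ is $\mathbb Z+t\beta$, so $b\to0$, a contradiction.

By continuity in $t$, the operator $\sF$ has $2k-1$ eigenvalues below $k+\beta-\frac12$, and two within $\frac12$ of $k+\beta$. The operator $\sC$ is symmetric and therefore maps $W_2^{-1}$ to $L_2$. Hence $(\sF-k-\beta)e_{\pm k}=O(k^{-1})$. Also $(e_k,e_{-k})=O(k^{-1})$. The remaining assertions now follow from the spectral theorem and the equivalence of norms.
\end{proof}

Fix $k_j\ge1$ so large that, for $k\ge k_j$, the lemma holds, $|\nu_{j,k}^\pm-\theta(k+\beta)|<\theta/4$, and $\theta(k+\beta-\frac12)>\|\sL_0\|$. Then $\cX(\lambda_0)$ is the orthogonal sum of the following finite-dimensional subspaces, which we call \emph{blocks}:
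\begin{itemize}
\item[(a)] the space $\ran H_1$;
\item[(b)] the finitely many eigenspaces of $H_*$ that are orthogonal to the spaces in (c);
\item[(c)] the spaces $E_{j,k}$, $k\ge k_j$, if $\lambda_0=\mu_j(0)$.
\end{itemize}
The blocks (a) and (b) have total dimension $K+2k_j-1$ if $\lambda_0=\mu_j(0)$, and $K$ if $\lambda_0\notin\sigma(B)$. For these blocks we put $k=1$ in all estimates.

\section{Quasimodes in the case of slow oscillations}\label{SecSlow}

We first reduce the problem to $\cX$.

\begin{lem}\label{LemW}
There are formal series $W=\sum_{p\ge0}\tau^pW_p$ and $H=\lambda_0+\sum_{p\ge1}\tau^pH_p$ of operators from the smooth elements of $\cX$ to $\cC$ and $\cX$ respectively, such that $Wx$ satisfies \eqref{Coupling} and $\cT(\eps)W=WH$. Here $W_0$ and $H_1$ are as above, $H_2=\sL\oplus\sN$, and
\begin{equation}\label{Order}
 \|W_px\|_m+\|H_px\|_m\le C_{p,m}\|x\|_{m+3p}.
\end{equation}
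\end{lem}
\begin{proof}
Write $W_px=(v_p,z_p)$. For $p\ge1$ we have to solve
\begin{gather*}
 (\cT_0-\lambda_0)W_p=W_0H_p+\sum_{i=1}^{p-1}W_iH_{p-i}-\sum_{1\le i\le p/2}\cT_iW_{p-2i},\\
 \Gamma v_p=\Gamma z_{p-1},\qquad \Gamma'z_p=\Gamma'v_{p-1}.
\end{gather*}
Proposition~\ref{Solv} gives a unique solution with $W_0^*W_p=0$. Estimate \eqref{Order} follows by induction and the trace theorem. For $p=1$ we recover $H_1$ and $W_1(V,b)=(v_b,z_V)$. For $p=2$, $x=(V,b)$ and $x'=(V',b')$, formula \eqref{Green} yields
\[
 (H_2x,x')=(\cT_1W_0x,W_0x')-(\Gamma z_V,\Gamma'V')-(\Gamma'v_b,b'\Gamma y).
\]
We have $\cB_1=q^{-1}\kappa\partial_n$ and $\int_{-1}^1yy'\,dn=c_{j,0}(0)$. Next, $\cA_1=[\zeta,\cA_0]$, where $\zeta=\pm\chi\partial_r$ in $\Omega_\pm$. Thus $\cA_1V=-(\cA_0-\lambda_0)\zeta V$, and $(\cA_1V,V')=(\Gamma'V,\Gamma'V')$ by \eqref{Green}. Hence $H_2=\sL\oplus\sN$.
\end{proof}

Now fix a block $E$, and let $X_0\colon E\to\cX$ be the inclusion. We solve
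\begin{equation}\label{HX}
 HX=Xh,\qquad X=\sum_{p\ge0}\tau^pX_p,\qquad h=\lambda_0+\sum_{p\ge1}\tau^ph_p,
\end{equation}
where $h_p$ acts in $E$ and $X_p$ maps $E$ to $E^\perp$ for $p\ge1$. Since $h$ is a matrix, multiple eigenvalues cause no difficulty.

For block (a) we take $h_1=H_1|_E$, which is invertible. As $H_1X_p=0$ for $p\ge1$, the terms of order $\tau^{p+1}$ in \eqref{HX} express $X_ph_1+X_0h_{p+1}$ through earlier terms. This determines $X_p$ and $h_{p+1}$.

For the other blocks, let $Q$ be the orthogonal projector onto $\ran H_1$. The terms of orders $\tau$ and $\tau^2$ give $h_1=0$, $h_2=H_*|_E$ and $QX_1=-H_1^{-1}QH_2X_0$. For $p\ge1$, those of order $\tau^{p+2}$ give
\begin{equation}\label{Rec}
 H_1X_{p+1}+H_2X_p-X_ph_2-X_0h_{p+2}=F_p,
\end{equation}
where $F_p=\sum_{i=1}^{p-1}X_ih_{p+2-i}-\sum_{i=0}^{p-1}H_{p+2-i}X_i$. Suppose $F_p$ and $QX_p$ are known, and put $X_p'=(I-Q)X_p$. Applying $I-Q$ to \eqref{Rec}, we get
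\[
 H_*X_p'-X_p'h_2-X_0h_{p+2}=F_p',\qquad F_p'=(I-Q)(F_p-H_2QX_p).
\]
Hence $h_{p+2}=-X_0^*F_p'$, and $X_p'e=(H_*-\nu)^{-1}(I-X_0X_0^*)F_p'e$ whenever $h_2e=\nu e$. Applying $Q$ to \eqref{Rec} then determines $QX_{p+1}$.

For the blocks $E_{j,k}$ we claim that
\[
 \|X_p\|_m\le C_{p,m}k^{m+9p}\quad(p\ge0),\qquad \|h_{p+2}\|\le C_pk^{9p}\quad(p\ge1),
\]
where $\|X_p\|_m$ is the norm from $E\subset\cX$ to $W_2^m$. For $X_0$ this is \eqref{Ejk}. The inverse $(H_*-\nu)^{-1}$ on $\ker H_1\ominus E$ has norm at most $4/\theta$ and commutes with $H_*$. So it is bounded in every $W_2^m$, uniformly in $k$. Since $3(p+2-i)+9i\le9p$ for $i<p$, the induction hypothesis and \eqref{Order} give $\|F_p\|_m\le Ck^{m+9p}$. Finally, $\ran Q$ is a fixed finite-dimensional space of smooth functions, so $\|QX_{p+1}\|_m\le Ck^{9p+6}$ for all $m$. The claim follows by induction.

The series $U=WX=\sum\tau^pU_p$ satisfies \eqref{Coupling} and $\cT(\eps)U=Uh$, and
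\begin{equation}\label{Tame}
 U_0=W_0|_E,\qquad \|U_p\|_m\le C_{p,m}k^{m+9p},\qquad \|h_p\|\le C_pk^{9p}.
\end{equation}
Let $\Sigma$ change the sign of the second component in $\cH$ and in $\cX$. The blocks are invariant under $\Sigma$. Conditions \eqref{Coupling} are invariant under $\Sigma$ combined with $\tau\mapsto-\tau$. By uniqueness of the above constructions,
\begin{equation}\label{Parity}
 U(-\tau)=\Sigma U(\tau)\Sigma,\qquad h(-\tau)=\Sigma h(\tau)\Sigma .
\end{equation}

Let $g=I+O(\tau)$ be the formal series defined by $(ge,e')=(Ue,Ue')_\eps$. Apply the symmetry of $T_\eps$ to the partial sums of $U$, corrected by \eqref{Correct}. It shows that $gh$ has Hermitian coefficients. We replace $U$ by $Ug^{-1/2}$ and $h$ by $g^{1/2}hg^{-1/2}$, using the binomial series. This preserves the equations, \eqref{Tame} and \eqref{Parity}. From now on $h=h_E$ is Hermitian, and
\begin{equation}\label{Leading}
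 h=\begin{cases}\lambda_0+\tau H_1|_E+O(\tau^2)&\text{for block (a)},\\
 \lambda_0+\tau^2H_*|_E+O(\tau^3)&\text{for blocks (b), (c)}.\end{cases}
\end{equation}
Denote by $U^N$ and $h^N$ the partial sums up to $\tau^N$, and by $\hat U^N\colon E\to\dom T_\eps$ the correction \eqref{Correct} of $U^N$.

\begin{lem}\label{LemSlow}
If $N\ge1$ and $k\le\eps^{-1/36}$, then
\[
 \|T_\eps\hat U^N-\hat U^Nh^N\|\le C_N\eps^{N/4},\qquad \|\hat U^N-W_0|_E\|\le C_N\eps^{1/4}.
\]
\end{lem}
\begin{proof}
We have $\tau k^9\le\eps^{1/4}$. By \eqref{Tame} and Taylor's formula for $\cT(\eps)$, the residual of $U^N$ in the equation is $O(k^2(\tau k^9)^{N+1})$. The discrepancies in \eqref{Coupling} are $\tau^{N+1}$ times the traces of $U_N$, so they are $O((\tau k^9)^{N+1})$ in $W_2^2(S)$. Both estimates follow from \eqref{Correct} and \eqref{Tame}.
\end{proof}

\section{Quasimodes in the case of rapid oscillations}\label{SecFast}

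\subsection{Short-wave asymptotics}
Fix $j$. We treat $\xi=\eps k$ as a bounded parameter and expand in powers of $\eta=1/k$, so that $\eps=\xi\eta$. We look for a solution in the form
\[
 z=e^{iks}Y(s,n)\ \text{ in }\omega,\qquad u=\tau e^{iks-t}P^\pm(s,t)\ \text{ for }r=\pm\eta(\xi+t),\ t\ge0 .
\]
Outside the inclusion the equation becomes
\[
 -J^{-1}(\partial_t-1)J(\partial_t-1)P^\pm+\big(J^{-1}(1+\eta D)\big)^2P^\pm+\eta^2(a-\lambda\rho)P^\pm=0 .
\]
For $\eta=0$ the operator here is $2\partial_t-\partial_t^2$. It maps the polynomials in $t$ that vanish at $0$ bijectively onto all polynomials. So for given $f(s)$ and $\lambda$ there is a unique formal solution $\sum\eta^pP_p^\pm$, polynomial in $t$, with $P_0^\pm=f$ and $P_p^\pm(s,0)=0$ for $p\ge1$. A direct computation gives
\[
 P_1^\pm=-t(D\pm\xi\kappa)f\mp\tfrac12t^2\kappa f .
\]
Put $\mathcal G^\pm f=-\sum_{p\ge0}\eta^p\partial_tP_{p+1}^\pm(\cdot,0)$. The coefficients of this series are differential operators on $S$, polynomial in $\xi$ and $\lambda$, and the first one is $D\pm\xi\kappa$. With $f=Y(\cdot,\pm1)$, the problem reduces to
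\[
 (-\partial_n^2+\xi^2+\eps\mathcal F)Y=\lambda qY,\qquad (\pm\partial_n+\xi+\eps\mathcal G^\pm)Y=0\ \text{ at }n=\pm1 .
\]
Here $\mathcal F$ is a differential operator, smooth in $(\eps,\xi)$, equal to $\kappa\partial_n+2\xi D+2\xi^2n\kappa$ for $\eps=0$.

All perturbation terms contain the factor $\eps$, which makes the construction uniform down to $\xi=0$. We substitute $\lambda=\mu_j(\xi)+\eps c$ and $Y=b(s)y_j(n;\xi)+\eps Z$, and divide by $\eps$:
\begin{equation}\label{Divided}
\begin{aligned}
 (-\partial_n^2+\xi^2-\mu_jq)Z&=(cq-\mathcal F)(by_j+\xi\eta Z),\\
 (\pm\partial_n+\xi)Z&=-\mathcal G^\pm(by_j+\xi\eta Z)\quad\text{at }n=\pm1 .
\end{aligned}
\end{equation}
Let $c=\sum\eta^pc_p$, $b=\sum\eta^pb_p$ and $Z=\sum\eta^pZ_p$, with $\int qZ_py_j\,dn=0$. By \eqref{MuPrime} and \eqref{Beta}, the solvability condition for $Z_0$ is $\mu_j'(D+\beta_j\kappa)b_0=c_0b_0$. We take
\[
 b_0=(2\pi)^{-1/2}e^{i\beta_j(\xi)\phi},\qquad c_0=c_{j,0}(\xi).
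\]
For $p\ge1$ the solvability condition for $Z_p$ then reads
\[
 \mu_j'(\xi)\,b_0D(b_p/b_0)=c_pb_0+f_p,
\]
where $f_p$ depends only on terms with smaller indices. Thus $c_p=-(f_p,b_0)$, and $b_p\perp b_0$ is found by integration. Since $\mu_j'>0$, all terms are smooth in $\xi\in[0,\infty)$. We write $c_{j,p}$ for $c_p$ and set
\begin{gather*}
 \Lambda_{j,k}^N(\eps)=\mu_j(\eps k)+\eps\sum_{p=0}^{N-1}c_{j,p}(\eps k)k^{-p},\\
 w_{\pm k}=\big(0,\,(2\pi)^{-1/2}y_j(n;\eps k)e^{\pm i(ks+\beta_j(\eps k)\phi)}\big)\in\cH .
\end{gather*}

\begin{lem}\label{LemFast}
The functions $c_{j,p}$ are real. For $N\ge2$ and $k_j\le k\le R/\eps$ there is a linear map $\check U^N\colon E_{j,k}\to\dom T_\eps$ such that
\[
 \|(T_\eps-\Lambda_{j,k}^N)\check U^N\|\le Ck^{1-N},\qquad \Big\|\check U^Ne-\sum_\pm(e,e_{\pm k})w_{\pm k}\Big\|\le Ck^{-1}\|e\| .
\]
\end{lem}
\begin{proof}
Keep the terms with $p<N$ in $b$, $Z$ and $c$. Outside the inclusion take $\tau\chi(r)e^{iks-t}\sum_{p\le N}\eta^pP_p^\pm$, with $f=Y(\cdot,\pm1)$ and $\lambda=\Lambda_{j,k}^N$. The resulting function is continuous. Its outer residual is $O(\eta^{N-1}(1+t)^Ce^{-t})$, since $t\ge ck$ on the support of $\chi'$. Relations \eqref{Divided} hold up to $O(\eta^N)$ with all derivatives. So the inner residual is $O(\eps\eta^N)$, and the discrepancy in the normal derivatives is $O(\eps\eta^{N-2})$ in $W_2^2(S)$. As $\eps\le R\eta$, the correction \eqref{Correct} gives $u\in\dom T_\eps$ with $\|(T_\eps-\Lambda_{j,k}^N)u\|\le C\eta^{N-1}$. The outer part has norm $O(\tau\eta^{1/2})=O(\eta)$, and so $u=w_k+O(\eta)$.

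Self-adjointness now gives $\operatorname{Im}\Lambda_{j,k}^N=O(k^{1-N})$. Take $\eps=\xi/k$ with $\xi>0$ fixed and let $k\to\infty$. As $N$ is arbitrary, all $c_{j,p}$ are real. It remains to put $\check U^Ne=(e,e_k)u+(e,e_{-k})\bar u$.
\end{proof}

\subsection{Matching of the two expansions}
For $E=E_{j,k}$ the series $h$ contains only even powers of $\tau$, by \eqref{Parity}. For fixed $k$, let $\sum_p\eps^pd_{k,p}^N$ be the Taylor series of $\Lambda_{j,k}^N(\eps)$. Define the Hermitian operators in $E_{j,k}$
\begin{equation}\label{Theta}
 \delta_{k,p}^N=h_{2p}-d_{k,p}^NI,\qquad \Theta_E^N=\Lambda_{j,k}^N(\eps)I+\sum_{p=1}^N\eps^p\delta_{k,p}^N .
\end{equation}
For blocks (a) and (b) we put $\Theta_E^N=h_E^{2N+1}$.

\begin{lem}\label{LemMatch}
We have $\|\delta_{k,p}^N\|\le C_{N,p}k^{p-1-N}$ for $p,N\ge1$.
\end{lem}
\begin{proof}
It suffices to consider large $k$. Put $N_1=p+N+1$ and $N_2=36N_1+1$, and let $\eps$ vary in $[\frac12k^{-36},k^{-36}]$. The maps $\hat U^{4N_1}$ and $\check U^{N_2}$ both have residuals $O(\eps^{N_1})$, and both equal $W_0|_E+o(1)$ as $k\to\infty$. So the operator $G$ defined by $(Ge,e')=(\hat U^{4N_1}e,\check U^{N_2}e')_\eps$ is $I+o(1)$. The symmetry of $T_\eps$ gives $G(h^{4N_1}-\Lambda_{j,k}^{N_2})=O(\eps^{N_1})$.

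The Taylor polynomial of $\Lambda_{j,k}^{N_2}$ of degree $2N_1$ approximates it up to $O((\eps k)^{2N_1+1})=O(\eps^{N_1})$. Hence the polynomial $\sum_{i\le2N_1}\eps^i\delta_{k,i}^{N_2}$ is $O(k^{-36N_1})$ on the whole interval of $\eps$. Rescale this interval to $[\frac12,1]$. All norms on polynomials of a fixed degree are equivalent, so
\[
 \|\delta_{k,p}^{N_2}\|\le Ck^{-36(N_1-p)}\le Ck^{-N}.
\]
Finally, $d_{k,p}^{N_2}-d_{k,p}^N=O(k^{p-1-N})$ by the definition of $\Lambda_{j,k}^N$.
\end{proof}

Let $\mathfrak B(R,\eps)$ be the family of all blocks with $\lambda_0\le R$ and $k\le R/\eps$. It has $O(\eps^{-1})$ elements.

\begin{lem}\label{LemAll}
For $N\ge1$ and $E\in\mathfrak B(R,\eps)$, put $U_E=\hat U^{4N+5}$ if $k\le\eps^{-1/36}$, and $U_E=\check U^{36N+37}$ otherwise. Then, uniformly in $E$,
\begin{equation}\label{AllEst}
 \|\Theta_E^{N+1}-\Theta_E^N\|\le C\eps^{N+1},\qquad \|T_\eps U_E-U_E\Theta_E^N\|\le C\eps^{N+1}.
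\end{equation}
\end{lem}
\begin{proof}
For blocks (a) and (b) this follows from Lemma~\ref{LemSlow}. Let $E=E_{j,k}$. Then
\[
 \Theta_E^{N+1}-\Theta_E^N=\eps k^{-N}r_N(\eps k)I+\eps^{N+1}\delta_{k,N+1}^{N+1},
\]
where $r_N(\xi)=O(\xi^N)$ is a Taylor remainder of $c_{j,N}$. This and Lemma~\ref{LemMatch} give the first estimate. The same lemma and Taylor's formula show that for every $N$
\begin{equation}\label{TwoSides}
 \Theta_E^N=\Lambda_{j,k}^NI+O(\eps k^{-N}),\qquad \Theta_E^N=h^{2N+1}+O\big((\eps k)^{N+1}\big).
\end{equation}
If $k\le\eps^{-1/36}$, use Lemma~\ref{LemSlow} and the second relation with $2N+2$ in place of $N$. Otherwise use Lemma~\ref{LemFast} and the first relation with $36N+37$ in place of $N$. In both cases the first estimate in \eqref{AllEst} allows us to return to $\Theta_E^N$.
\end{proof}

\section{Asymptotics of all eigenvalues}\label{SecMain}

Let $\mathbf E$ be the orthogonal sum of the blocks of $\mathfrak B(R,\eps)$. Let $\mathbf U\colon\mathbf E\to\dom T_\eps$ act as $U_E$ on each block $E$. We show that these quasimodes are almost orthonormal and that they miss no eigenfunction of bounded energy.

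\begin{lem}\label{LemComplete}
For every $\Lambda$ there is $R_0$ such that, for fixed $R\ge R_0$ and $N\ge1$,
\begin{itemize}
\item[(i)] $\|\mathbf U^*\mathbf U-I\|\to0$ as $\eps\to0$;
\item[(ii)] for small $\eps$, $(T_\eps f,f)_\eps\ge(\Lambda+1)(f,f)_\eps$ whenever $f\in\dom T_\eps$ and $\mathbf U^*f=0$.
\end{itemize}
The adjoint is taken with respect to $(\cdot,\cdot)_\eps$.
\end{lem}
\begin{proof}
We compare $\mathbf U$ with a unitary operator. Define $\cY_je^{ils}=y_j(n;\eps|l|)e^{ils}$, $l\in\mathbb Z$. The maps $\cY_j\colon L_2(S)\to L_2(q,\omega)$ are isometries that commute with $D$. Their ranges are orthogonal and span $L_2(q,\omega)$. Let $\vartheta_j$ be the odd function equal to $\beta_j(\min\{\xi,R\})-\beta_j(0)$ for $\xi\ge0$. It is bounded and Lipschitz. The operator
\[
 G_j=\tfrac12\big(\phi\,\vartheta_j(\eps D)+\vartheta_j(\eps D)\,\phi\big)
\]
is self-adjoint, and $G_j$ and $[D,G_j]$ are bounded uniformly in $\eps$. The formula $\cW(V,b)=(V,\cY_je^{iG_j}b)$ on each $\cX(\lambda_0)$ defines a unitary map
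\[
 \cW\colon\bigoplus_{\lambda_0\in\sigma(\cP)}\cX(\lambda_0)\to\cH .
\]

Let $|l|\le R/\eps$ and $\vartheta=\vartheta_j(\eps l)$. By the Lipschitz dependence on $\xi$,
\[
 \|(G_j-\vartheta\phi)b\|+\|\cY_jb-y_j(\cdot\,;\eps|l|)b\|\le C\eps\big(\|(D-l)b\|+\|b\|\big).
\]
Duhamel's formula gives $\|(e^{iG_j}-e^{i\vartheta\phi})b\|\le\int_0^1\|(G_j-\vartheta\phi)e^{it\vartheta\phi}b\|\,dt$. Therefore
\begin{equation}\label{Frozen}
 \|\cY_je^{iG_j}b-y_j(\cdot\,;\eps|l|)e^{i\vartheta\phi}b\|\le C\eps\big(\|(D-l)b\|+\|b\|\big).
\end{equation}
For $k\le\eps^{-1/36}$ we take $l=0$ and obtain $\|U_E-\cW|_E\|\le C\eps^{1/4}$ from Lemma~\ref{LemSlow}. For larger $k$ we take $l=\pm k$ and $b=e_{\pm k}$, which gives $\cW e_{\pm k}=w_{\pm k}+O(\eps)$. Then $\|U_E-\cW|_E\|\le Ck^{-1}$ by \eqref{Ejk} and Lemma~\ref{LemFast}. Summing the squares, we find
\begin{equation}\label{Close}
 \|\mathbf U-\cW|_{\mathbf E}\|^2\le C\eps^{1/2-1/36}+C\sum_{k>\eps^{-1/36}}k^{-2}\to0 .
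\end{equation}
This proves (i).

Suppose that (ii) fails along a sequence $\eps\to0$, for normalized $f=(v,z)$. Since $\rho_\eps\ge c$, the corresponding functions on $\Omega$ are bounded in $W_2^1(\Omega)$. In the new variables,
\[
 \|v\|_1^2+\|z\|^2+\|\partial_nz\|^2+\|\eps Dz\|^2\le C_\Lambda .
\]
Here and below $C_\Lambda$ does not depend on $R$ or $N$. By \eqref{Close}, the projection of $\cW^*f$ onto $\mathbf E$ tends to zero. The rest of $\cW^*f$ consists of three parts.

The first part is the spectral projection of $v$ for the operator $A$ and the interval $(R,\infty)$. Along a subsequence, $v\to v_*$ in $L_2$ and weakly in $W_2^1(\Omega_\pm)$. Since $\Gamma v=\tau\Gamma z\to0$ in $L_2$, the limit lies in the form domain of $A$. So the squared norm of this part is at most $C_\Lambda/R+o(1)$.

The second part comes from the $j$ with $\mu_j(0)>R$. Expanding in the eigenfunctions of \eqref{SL}, we have
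\begin{equation}\label{Qform}
\begin{aligned}
 \mathfrak Q[z]&:=\int_\omega\big(|\partial_nz|^2+|\eps Dz|^2\big)\,ds\,dn+\eps(|D|\Gamma z,\Gamma z)\\
 &\phantom{:}=\sum_j\big(\mu_j(\eps|D|)\cY_j^*z,\cY_j^*z\big).
\end{aligned}
\end{equation}
The inequality $\xi|y(\pm1)|^2\le C(\|y'\|^2+(1+\xi^2)\|y\|^2)$ shows that $\mathfrak Q[z]\le C_\Lambda$. So this part has squared norm at most $C_\Lambda/R$.

The third part consists of the projections of $b_j=e^{-iG_j}\cY_j^*z$, $\mu_j(0)\le R$, onto the sum of the $E_{j,k}$ with $k>R/\eps$. On this sum $\sF\ge R/(2\eps)$. So the projection of $b_j$ has norm at most
\[
 2\eps R^{-1}\|\sF b_j\|\le2R^{-1}\|\cY_j^*\eps Dz\|+o(1).
\]
The squares add up to at most $C_\Lambda/R^2+o(1)$.

Altogether $1\le C_\Lambda(2R^{-1}+R^{-2})$, which is false for large $R$.
\end{proof}

\begin{prop}\label{Abstract}
Let $T$ be self-adjoint and bounded below, with compact resolvent. Let $\Theta$ be Hermitian in a finite-dimensional space $\mathbf E$, and let $\mathbf U\colon\mathbf E\to\dom T$ satisfy
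\[
 \|\mathbf U^*\mathbf U-I\|\le\tfrac12,\qquad \|T\mathbf U-\mathbf U\Theta\|\le\delta .
\]
Suppose $(Tf,f)\ge(\Lambda+1)\|f\|^2$ on $\dom T\cap\ker\mathbf U^*$. There is an absolute constant $C$ such that the following holds if $C\delta<1$. Counted with multiplicities, the eigenvalues of $\Theta$ can be mapped injectively to those of $T$ so that each moves by at most $C\delta$ and all eigenvalues $\lambda\le\Lambda$ of $T$ are attained. Every unit eigenvector for such a $\lambda$ is within $C\delta$ of some $\mathbf Ux$ with $\|(\Theta-\lambda)x\|\le C\delta$.
\end{prop}
\begin{proof}
Put $g=\mathbf U^*\mathbf U$. Since $\mathbf U^*T\mathbf U$ is Hermitian, $[g,\Theta]=O(\delta)$. By the binomial series, $[g^{-1/2},\Theta]=O(\delta)$ too. So the isometry $\mathbf V=\mathbf Ug^{-1/2}$ satisfies $T\mathbf V-\mathbf V\Theta=O(\delta)$. With $\Pi=I-\mathbf V\mathbf V^*$, the operator
\[
 T'=\mathbf V\Theta\mathbf V^*+\Pi T\Pi
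\]
differs from $T$ by a symmetric operator of norm $O(\delta)$. Its spectrum consists of that of $\Theta$ and of eigenvalues not less than $\Lambda+1$. The first assertion follows from the minimax principle. For a unit eigenvector $u$ we have $(T'-\lambda)u=O(\delta)$. Hence $\Pi u=O(\delta)$ and $(\Theta-\lambda)\mathbf V^*u=O(\delta)$, and we take $x=g^{-1/2}\mathbf V^*u$.
\end{proof}

\begin{thm}\label{Main}
For small $\eps$, the eigenvalues of $T_\eps$, counted with multiplicities, can be distributed among the blocks of all the spaces $\cX(\lambda_0)$, $\lambda_0\in\sigma(\cP)$, so that each eigenvalue is used once, each block $E$ receives $\dim E$ of them, and the following holds.

\textit{(i)} Every eigenvalue attached to $\lambda_0$ has a complete asymptotic expansion. Exactly $2d$ of these expansions are of the form
\[
 \lambda_0\pm\omega_i\eps^{1/2}+\sum_{p\ge2}(\pm1)^p\lambda_{i,p}\eps^{p/2},\qquad i=1,\dots,d .
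\]
The others correspond one-to-one to the eigenvalues $\nu$ of $\sL_0\oplus\sM$, counted with multiplicities, and are of the form
\[
 \lambda_0+\nu\eps+\sum_{p\ge3}\lambda_p\eps^{p/2}.
\]
Only integer powers of $\eps$ occur here unless $\nu\in\sigma(\sL_0)\cap\sigma(\sM)$.

\textit{(ii)} For all $j$, $R$ and $N\ge1$, the eigenvalues $\lambda_{j,k}^-\le\lambda_{j,k}^+$ of the block $E=E_{j,k}$ differ from those of the $2\times2$ matrix $\Theta_E^N$ in \eqref{Theta} by $O(\eps^{N+1})$, uniformly for $k_j\le k\le R/\eps$. In particular, \eqref{Uniform1} holds uniformly in this range, and so does
\begin{equation}\label{Uniform2}
 \lambda_{j,k}^\pm=\mu_j(\eps k)+\eps\big(c_{j,0}(\eps k)-c_{j,0}(0)+\nu_{j,k}^\pm-\mu_j'(0)k\big)+O(\eps^2).
\end{equation}

\textit{(iii)} For every $\Lambda$ and all sufficiently small $\eps$, each eigenvalue of $T_\eps$ in $(-\infty,\Lambda]$ is attached to a point $\lambda_0\le\Lambda+1$. If it is one of the $\lambda_{j,k}^\pm$, then $\mu_j(\eps k)\le\Lambda+1$. Thus \textit{(i)} and \textit{(ii)} give the whole spectrum below $\Lambda$ with a uniform error of any order.
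\end{thm}
\begin{proof}
For each $N\ge1$ choose $R_N\ge N$ as in Lemma~\ref{LemComplete} with $\Lambda=N$. By Lemmas~\ref{LemAll} and \ref{LemComplete}, Proposition~\ref{Abstract} applies to $\Theta=\bigoplus\Theta_E^N$ with $\delta=O(\eps^{N+1/2})$. So for $\eps\le\eps_N$ we can assign to the blocks $E\in\mathfrak B(R_N,\eps)$ disjoint groups of eigenvalues of $T_\eps$, within $\eps^N$ of those of $\Theta_E^N$, that include all eigenvalues not exceeding $N$.

We choose $\eps_N\le\frac12$, decreasing to zero, so small that two more conditions hold for these blocks when $\eps\le\eps_N$. First, $\|\Theta_E^N-\Theta_E^{N'}\|\le\eps^{N'}$ for $1\le N'<N$. Second, $\Theta_E^N$ is within $\frac12$ of $\lambda_0$ for blocks (a), (b), and within $\frac12$ of $\mu_j(\eps k)$ for blocks (c). This is possible by \eqref{AllEst} and \eqref{TwoSides}. For $\eps_{N+1}<\eps\le\eps_N$ we use the $N$th assignment and distribute the remaining eigenvalues among the remaining blocks arbitrarily.

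The second condition gives \textit{(iii)}. Now fix $N'$ and $R$. For small $\eps$, the first condition shows that the eigenvalues assigned to $E\in\mathfrak B(R,\eps)$ are within $2\eps^{N'+1}$ of those of $\Theta_E^{N'+1}$. By \eqref{AllEst}, they are within $C\eps^{N'+1}$ of those of $\Theta_E^{N'}$. This proves \textit{(ii)}: formula \eqref{Uniform1} follows from \eqref{TwoSides}, and \eqref{Uniform2} is the case $N=1$, since $h_2=\sM|_E$.

For a fixed block, it follows that the assigned eigenvalues differ from those of $h_E^N$ by $O(\tau^{N+1})$ for every $N$. By Rellich's theorem \cite[Sec.~II.6]{Kato}, the eigenvalues of the Hermitian polynomial $h_E^N(\tau)$ are analytic near $\tau=0$. This gives complete expansions, and \eqref{Leading} gives their leading terms. By \eqref{Parity}, the set of expansions is invariant under $\tau\mapsto-\tau$. If $E$ lies in $\cV$ or in $L_2(S)$, then $\Sigma=\pm I$ on $E$, and we apply Rellich's theorem in the variable $\eps$. This covers all blocks (c) and all blocks (b) with $\nu\notin\sigma(\sL_0)\cap\sigma(\sM)$.
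\end{proof}

The same argument justifies the asymptotics of eigenfunctions.

\begin{cor}
Fix $\Lambda$, $R\ge R_0$ and $N\ge1$, and construct $U_E$ with $2N$ in place of $N$. Every normalized eigenfunction of $T_\eps$ with eigenvalue $\lambda\le\Lambda$ is within $O(\eps^N)$ of a linear combination of the quasimodes $U_Ee$, where $e$ runs over the eigenvectors of the $\Theta_E^{2N}$ with eigenvalues in $[\lambda-\eps^N,\lambda+\eps^N]$. The number of terms is bounded as $\eps\to0$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{Abstract} with $\delta=O(\eps^{2N})$. The component of $x$ along the other eigenvectors is $O(\eps^N)$. The number of terms is bounded because $\Theta_E^{2N}=\mu_j(\eps k)I+O(\eps)$ for $E=E_{j,k}$ and $\mu_j'>0$.
\end{proof}

The exception in part \textit{(i)} of the theorem cannot be removed.

\begin{prop}\label{Example}
There are data for which one of the expansions is $\lambda_0+\nu\eps+\lambda_3\eps^{3/2}+\cdots$ with $\lambda_3\ne0$.
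\end{prop}
\begin{proof}
Let $j_1<j_2$ be the first positive zeros of the Bessel function $J_0$. Take the unit circle $\gamma$, the disc $\Omega=\{|x|<j_2/j_1\}$ with the Dirichlet condition, $q=1$, $\lambda_0=\pi^2$, $y=\cos\pi n$, and $a=\lambda_0\rho-j_1^2$. For any $\rho$, the space $\cV$ is spanned by the restrictions of $V=J_0(j_1|x|)$ to $\Omega_\pm$, as these are ground states. The range of $\Psi$ consists of the constants, and $V$ spans $\ker\Psi$. Since $z_V$ is a multiple of $\sin\pi n$, we have $\Gamma z_V=0$. So the eigenvalue of $\sL_0$ is $\|\Gamma'V\|^2/\int\rho V^2dx$.

For $l\ge1$ let $f=f_0(|x|)\cos ls$ solve $(\Delta+j_1^2)f=0$ in $\Omega_\pm$, with $f=0$ on $\partial\Omega$ and $\Gamma f=\Gamma y\cos ls$. Then $-\Gamma y\cdot\Gamma'f=\nu\cos ls$ for some $\nu$ independent of $\rho$. As $v_{\cos ls}-f\in\cV$, the number $\nu$ is an eigenvalue of $\sM$. Fix $l$ so large that $\nu>0$. Put $\rho=t(2+\psi(|x|)\cos ls)$, where $0\le\psi\le1$ is a non-zero smooth function supported in a ring on which $Vf_0\ne0$. Then $\int\rho Vf\,dx\ne0$. Choose $t>0$ so that the eigenvalue of $\sL_0$ equals $\nu$.

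For the block $\ker(H_*-\nu)$ we have $h=\lambda_0+\nu\tau^2+h_3\tau^3+\cdots$. Suppose $h_3=0$. By \eqref{Parity},
\[
 U(\tau)(V,0)=(V+\tau^2v_2+\cdots,\ \tau z_1+\tau^3z_3+\cdots),
\]
and this pair solves the problem with $\lambda=\lambda_0+\nu\tau^2$ up to $O(\tau^4)$. Let a tilde denote the component proportional to $\cos ls$. The map $\Phi_\eps$ is radial, and $a$ enters $\cB(\eps)$ only at order $\tau^4$. Hence $\tilde z_1=\alpha y\cos ls$ for some $\alpha$, and
\[
 -(\Delta+j_1^2)\tilde v_2=\nu\,\widetilde{\rho V},\qquad \Gamma\tilde v_2=\alpha\Gamma f,\qquad -\Gamma y\cdot\Gamma'\tilde v_2=\nu\alpha\cos ls .
\]
The last relation is the solvability condition for $\tilde z_3$. So $w=\tilde v_2-\alpha f$ satisfies $\Gamma w=0$ and $\Gamma y\cdot\Gamma'w=0$. Green's formula for $w$ and $f$ gives $\nu\int\rho Vf\,dx=0$, a contradiction. Thus the Hermitian matrix $h_3$ has a non-zero eigenvalue $\lambda_3$.
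\end{proof}

\section{Distribution of eigenvalues}\label{SecCount}

Since $\mu_0$ maps $[0,\infty)$ onto itself, Theorem~\ref{Main} shows that the limit set of $\sigma(T_\eps)$ as $\eps\to0$ is $\sigma(A)\cup[0,\infty)$. The filling of the half-line was known for $m=3$ \cite{GGLP}. Thus $\sigma(\cP)$ is the set of limits of the individual members of the series, but it is not the Hausdorff limit of the spectra; compare \cite[Sec.~5]{G} and \cite[Sec.~1]{GGP2}.

Let $\cN_\eps(\lambda)$ and $\cN_A(\lambda)$ count the eigenvalues of $T_\eps$ and $A$ not exceeding $\lambda$. Let $\xi_j(\lambda)$ be the root of $\mu_j(\xi)=\lambda$, with $\xi_j(\lambda)=0$ for $\lambda\le\mu_j(0)$. Put $\Xi(\lambda)=\sum_j\xi_j(\lambda)$.

\begin{lem}\label{LemXi}
The function $\Xi$ is Lipschitz on $\Real$.
\end{lem}
\begin{proof}
We have $\Xi'=\sum_{\xi_j>0}1/\mu_j'(\xi_j)$, so only large $\lambda$ matter. Suppose $0<\xi_j^2\le\frac12\lambda\min q$, and put $p=(\lambda q-\xi_j^2)^{1/2}$. The Pr\"ufer substitution $y_j=\varrho\sin\alpha$, $y_j'=p\varrho\cos\alpha$ gives $\alpha'=p+O(1)$ and $\varrho'/\varrho=O(1)$. As $y_j$ has $j$ zeros,
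\[
 \pi j=\lambda^{1/2}\int_{-1}^1q^{1/2}\,dn+O(1+\xi_j^2\lambda^{-1/2}).
\]
Hence at most $C(1+X^2\lambda^{-1/2})$ of the $\xi_j$ lie in $(0,X]$. This is also true for $X^2>\frac12\lambda\min q$, because only $O(\lambda^{1/2})$ of the $\xi_j$ are positive. If $\xi_j\le1$, the boundary condition and the normalization give $y_j^2(1)\ge c\varrho^2(1)\ge c'$. So $\mu_j'(\xi_j)\ge c(1+\xi_j)$ in all cases, by \eqref{MuPrime}. Summing over dyadic $X$ with $1\le X\le C\lambda^{1/2}$, we get $\Xi'\le C\sum(X^{-1}+X\lambda^{-1/2})\le C$.
\end{proof}

\begin{thm}
\textit{(i)} Let $\lambda\notin\sigma(\cP)$ and $x_j=\eps^{-1}\xi_j(\lambda)-\beta_j(\xi_j(\lambda))$. There is $C_\lambda$ such that, for small $\eps$,
\[
 \cN_\eps(\lambda)=\cN_A(\lambda)+\sum_{\mu_j(0)<\lambda}\big(2\lfloor x_j\rfloor+1\big),
\]
provided that no $x_j$ in the sum is within $C_\lambda\eps$ of an integer.

\textit{(ii)} There are $C$ and $\eps_0$ such that
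\[
 \big|\cN_\eps(\lambda)-2\eps^{-1}\Xi(\lambda)\big|\le C(1+\lambda)\qquad\text{for all }\lambda\ge0,\ \ 0<\eps\le\eps_0 .
\]
\end{thm}
\begin{proof}
\textit{(i)} By Theorem~\ref{Main}, only the series with $\lambda_0<\lambda$ contribute, and all their blocks (a), (b) are counted. Use \eqref{Uniform1} with $N=1$. If $|k-x_j|$ exceeds a large constant, then $\lambda_{j,k}^\pm-\lambda$ has the sign of $k-x_j$. Otherwise
\[
 \lambda_{j,k}^\pm-\lambda=\eps\mu_j'(\xi_j)(k-x_j)+O(\eps^2).
\]
So the series attached to $\mu_j(0)$ contributes $K+2k_j-1+2(\lfloor x_j\rfloor-k_j+1)=K+2\lfloor x_j\rfloor+1$ eigenvalues. Every other series with $\lambda_0<\lambda$ contributes $K$.

\textit{(ii)} The form \eqref{Qform} has the eigenvalues $\mu_j(\eps|l|)$, $l\in\mathbb Z$, in $L_2(q,\omega)$. Its counting function is therefore
\[
 \hat\cN(\lambda)=2\eps^{-1}\Xi(\lambda)+O(1+|\lambda|^{1/2}).
\]
For $(v,z)$ in the form domain of $T_\eps$, write $v=\tau\cE\Gamma z+v^0$, so that $\Gamma v^0=0$. Put $\mathfrak r=\eps\|\Gamma z\|_{-1/2}^2$. The properties of $\cE$, including \eqref{DtN}, give
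\begin{gather*}
 \|v\|_0^2\le C\mathfrak r+2\|v^0\|_0^2,\\
 \|\nabla v\|_0^2=\eps(|D|\Gamma z,\Gamma z)+\|\nabla v^0\|_0^2+O\big(\mathfrak r+\mathfrak r^{1/2}\|\nabla v^0\|_0\big).
\end{gather*}
Also $\|\Gamma z\|_0^2\le C(\mathfrak Q[z]+\|z\|^2)$. The changes of variables alter the Dirichlet integral and the norm by factors $1+O(\eps)$. Let $\mathfrak t$ be the form of $T_\eps-\lambda$, and write $\lambda_\pm=\lambda\pm C\eps(1+\lambda)$, where $C$ may increase from line to line.

If $v^0=0$, then $\mathfrak t\le(1+C\eps)\mathfrak Q[z]-\lambda_-\|z\|^2$. Hence $\cN_\eps(\lambda)\ge\hat\cN(\lambda_-)$. In general,
\[
 \mathfrak t\ge(1-C\eps)\mathfrak Q[z]-\lambda_+\|z\|^2-C(1+\lambda)\mathfrak r+\tfrac12\|\nabla v^0\|_0^2-C(1+\lambda)\|v^0\|_0^2 .
\]
By the classical Weyl bound, $O(1+\lambda)$ linear conditions on $v^0$ make the sum of the last two terms positive definite. We also require the Fourier coefficients of $\Gamma z$ with $|l|\le1+\lambda$ to vanish, so that $(1+\lambda)\mathfrak r\le C\eps(\mathfrak Q[z]+\|z\|^2)$. The minimax principle gives $\cN_\eps(\lambda)\le\hat\cN(\lambda_+)+C(1+\lambda)$. Lemma~\ref{LemXi} completes the proof.
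\end{proof}

\end{document}
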